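\documentclass[preprint,prd,aps]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\title{Bilinear R-parity Violation and the Largest $\tau^{\mp}\tilde\chi^{\pm}$ Mixed Production in Lepton Colliders with Massless Neutrinos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The mixed production $\ell^+\ell^-\to\tau^\mp\tilde\chi^\pm$ in the supersymmetric model with bilinear R-parity violation has been held to vanish together with the neutrino mass. We show that it survives when the neutrinos are made massless by alignment, and we find how large it can be. If only the $\tau$-lepton number is broken, $s$-channel scalar exchange gives at most $(2\pi/s)\,m_\ell^2/(3m_b^2)$. This holds for any chargino composition, any CP phases and any overlap of the Higgs and sneutrino resonances. With three generations the limit becomes $\pi/2s$ for muon beams. For electron beams it becomes $(\pi/2s)(m_e/m_\mu)^2$, provided the Higgs bosons take no part. Explicit parameter points reach the first limit, and reach the other two within $1\%$ and about $2\%$. At these points the neutrinos are massless at tree level and at one loop. The remaining $t$-channel exchange is bounded too, and the effect of the beam energy spread is discussed.
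\end{abstract}

\maketitle

\section{Introduction}

The minimal supersymmetric Standard Model (MSSM) \cite{HK} is usually supplied with a conserved R-parity, so that superpartners appear only in pairs. The most economical way to give up this assumption is to add terms $\epsilon_I\hat L^I\hat H^2$ to the superpotential \cite{HS,review}. The neutrinos then mix with the neutralinos and acquire masses. This bilinear R-parity violation (BRpV) can describe the oscillation data \cite{HDPRV} and is still being confronted with collider searches \cite{CM}.

In the same model a chargino can be produced singly, together with a $\tau$ lepton \cite{early}. Chang, Feng and Shang \cite{CFS} obtained cross sections of order $10^{-4}$ pb at a 1 TeV $e^+e^-$ collider, allowing $m_{\nu_\tau}\le24$ MeV. They remarked that $s$-channel scalars matter only on resonance. Akeroyd, D\'iaz and Valle \cite{ADV} obtained up to 1.3 fb at 500 GeV for $m_{\nu_\tau}\le18$ MeV. They concluded that the cross section is controlled by the neutrino mass and goes to zero with it. For the diagrams that they kept, $Z$ exchange and sneutrino exchange through gaugino couplings, this is correct. Neutrino masses are now known to lie below an eV \cite{KATRIN}, so the process would seem to be lost.

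However, the Yukawa couplings of BRpV break lepton number even when the tree-level neutrino mass is exactly zero. Sneutrino resonances are well studied for independent trilinear couplings \cite{res,FGH,ChM}, also in the presence of sneutrino--Higgs mixing \cite{BEM}. There the peak height is a free parameter, up to the unitarity limit $2\pi/s$. In BRpV the effective trilinear couplings are tied to the fermion masses \cite{HS}, a fact that has been used to predict sneutrino branching ratios \cite{decays}. To our knowledge, the largest mixed production that these ties permit has not been determined.

In this paper we determine it. The ties give linear relations among the decay amplitudes of the neutral scalars. Combined with the optical theorem, these relations give upper limits that contain only $s$ and ratios of fermion masses, and we construct points that reach them.

The model and its couplings are set out in Section II. In Section III we derive the limits, Eqs.~(\ref{L1}), (\ref{L2}) and (\ref{L3}), construct the points, and treat the $t$-channel and the radiative neutrino masses. Section IV contains the numbers and a discussion.

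\section{Minimal SUSY Model with Aligned Bilinear R-parity Violation}

With $A\cdot B=A_1B_2-A_2B_1$ for two doublets, the superpotential is
\begin{equation}
{\cal W}=(\mu\hat H^1+\epsilon_I\hat L^I)\cdot\hat H^2+l_{IJ}\hat H^1\cdot\hat L^I\hat R^J+d_{IJ}\hat H^1\cdot\hat Q^I\hat D^J+{\cal W}_u ,
\label{W}
\end{equation}
where ${\cal W}_u$ contains the up-quark Yukawa couplings. All parameters, including the soft ones, are independent weak-scale quantities and may be complex. The model of Refs.~\cite{CFS,ADV} has diagonal $l_{IJ}$ and $\epsilon_1=\epsilon_2=0$.

Let $\mu'^2=|\mu|^2+\sum_I|\epsilon_I|^2$. We rotate $(\hat H^1,\hat L^I)$ unitarily to $(\hat H_d,\hat L_k)$, with $\mu'\hat H_d=\mu\hat H^1+\epsilon_I\hat L^I$, and write $\hat H_u=\hat H^2$. The doublet that carries the Yukawa couplings becomes
\begin{equation}
\hat H^1\propto\hat\Phi\equiv\hat H_d+\sum_k\xi_k\hat L_k,\qquad \sum_k|\xi_k|^2=\sum_I|\epsilon_I/\mu|^2 .
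\end{equation}
Since $\hat\Phi\cdot\hat\Phi=0$, a multiple of $\hat\Phi$ may be subtracted from each $\hat L^I$ in the lepton Yukawa term, so as to remove its $\hat H_d$ component. After diagonalizing the Yukawa matrices we have
\begin{equation}
{\cal W}=\mu'\hat H_d\cdot\hat H_u+\sum_{k=1}^3y_k\,\hat\Phi\cdot\hat L_k\hat R_k+\sum_{q=d,s,b}y_q\,\hat\Phi\cdot\hat Q_q\hat D_q+{\cal W}_u .
\label{W2}
\end{equation}
Conversely, every superpotential (\ref{W2}) is of the form (\ref{W}). If only the $\tau$-lepton number is broken, then $\xi_1=\xi_2=0$ and $|\xi_3|=|\epsilon_3/\mu|$.

Throughout the paper the vacuum is \emph{aligned}: $\langle\tilde\nu_k\rangle=0$ in the basis (\ref{W2}). This is the usual condition for massless neutrinos at tree level \cite{BGNN}. For soft terms $m^2_{k0}\tilde L_k^\dagger H_d+b_k\tilde L_k\cdot H_u+{\rm h.c.}$ in the potential, it requires
\begin{equation}
m^2_{k0}v_d+b_k^*v_u=0 .
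\end{equation}
Here $\langle H^0_{u,d}\rangle=v_{u,d}/\sqrt2$, and we set $\tan\beta=v_u/v_d$. Alignment puts no condition on the $\xi_k$. It also leaves the $b_k$, and hence the sneutrino--Higgs mixing, arbitrary.

The fermion mass matrices are now those of the MSSM. The $\ell_k$ are the physical $e,\mu,\tau$, and $y_f=\sqrt2m_f/v_d$. The $Z\tau\tilde\chi$ and $\gamma\tau\tilde\chi$ vertices vanish, as do the amplitudes of Ref.~\cite{ADV}.

Let $\tilde\chi$ be either chargino, with components $U$ along $\tilde H_d^-$ and $V$ along $\tilde W^+$. We write
\begin{equation}
\phi_0=H_d^0,\qquad\phi_k=\tilde\nu_k,\qquad\Phi=\phi_0+\sum_k\xi_k\phi_k .
\end{equation}
In two-component notation, the neutral-scalar couplings that we need are
\begin{equation}
-{\cal L}=\sum_ky_k\Big[\Phi\,\ell_k-\phi_k\Big(U\tilde\chi^-+\sum_j\xi_j\ell_j\Big)\Big]\ell_k^c
+\sum_qy_q\Phi\,qq^c+gV\sum_k\phi_k^*\tilde\chi^+\ell_k+{\rm h.c.}
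\label{Lag}
\end{equation}
Thus, at lowest order, $\ell^+\ell^-\to\tau^\mp\tilde\chi^\pm$ ($\ell=e,\mu$) proceeds only by neutral-scalar exchange in the $s$- and $t$-channels. We denote the cross sections of the two classes of diagrams by $\sigma_S$ and $\sigma_t$, for unpolarized beams and summed over both final charges. Lepton and down-type quark masses are neglected in the kinematics, and
\begin{equation}
c\equiv1-m_{\tilde\chi}^2/s>0 .
\end{equation}

\section{Mixed Production in the Aligned BRpV Model}

\subsection{Neutral scalars and their decay amplitudes}

There are ten real neutral scalar fields, counting the Goldstone field of the Landau gauge. Their resonances may overlap, so we use the standard matrix form of the Breit--Wigner propagator \cite{matrix},
\begin{equation}
\Delta(s)=(s-H+iW)^{-1},\qquad W=\sum_fw_fw_f^\dagger .
\label{prop}
\end{equation}
The Hermitian matrix $H$ contains the squared masses and any dispersive corrections. The sum runs over all open two-body channels with $J=0$. The linear form $w_f^\dagger$ is the lowest-order decay amplitude into $f$, normalized so that $W=m\Gamma$ for an isolated state. For example, a coupling $y\phi$ to two massless fermions gives $w_f^\dagger=\sqrt{s/16\pi}\,y\phi$. The couplings (\ref{Lag}) and the propagator (\ref{prop}) define the approximation in which we work. We never need the form of $H$, nor the amplitudes of any channels other than those listed below.

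Let $i$ be one of the two equal-helicity states of the beams, and put $\psi=\Delta w_i$. Up to a sign, the $J=0$ amplitudes are $T_f=w_f^\dagger\psi$. We multiply $(s-H+iW)\psi=w_i$ by $\psi^\dagger$ and take the imaginary part. This gives the optical theorem,
\begin{equation}
\sum_f|T_f|^2=-{\rm Im}\,T_i\le|T_i| .
\label{opt}
\end{equation}

The channels occur in conjugate pairs. One member, $T_f$, is linear in $\phi_0$ and the $\phi_k$. The other, $\bar T_f$, is linear in their conjugates. Because $\psi$ is a complex vector, the two are independent. We take $i$ from the first set; for the other beam helicity the roles are exchanged.

In this subsection and the next, $\phi_0,\phi_k,\Phi$ stand for the values of these fields on $\sqrt{s/16\pi}\,\psi$. Eq.~(\ref{Lag}) then gives
\begin{align}
T_d&=\sqrt3\,\bar y_b\,\Phi, &\bar y_b^2&=y_b^2+y_s^2+y_d^2,\nonumber\\
T_{jk}&=y_k(\delta_{jk}\Phi-\xi_j\phi_k),\label{amps}\\
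|T_{k\chi}|&=G_k|\phi_k|, &G_k^2&=c^2\left(y_k^2|U|^2+g^2|V|^2\right).\nonumber
\end{align}
The down-quark channels are all proportional to $\Phi$ and have been combined into $T_d$. The amplitude $T_{jk}$ belongs to the operator $\ell_j\ell_k^c$, so $T_i=T_{\ell\ell}$. The quantity $|T_{k\chi}|^2$ is summed over the two final helicities of $\ell_k^-\tilde\chi^+$. We assume $G_k\neq0$, since otherwise there is no signal.

Let $X=|T_{3\chi}|^2+|\bar T_{3\chi}|^2$, and let $X'$ be the same quantity for the other beam helicity. Then
\begin{equation}
\sigma_S=\frac{4\pi}{s}(X+X') .
\label{sigma}
\end{equation}
At the peak of one isolated complex scalar this reduces to the familiar $8\pi B(\ell\ell)B(\tau\tilde\chi)/s$ \cite{FGH}.

\subsection{Upper limits on the mixed production}

For $\ell=1,2$ we define
\begin{equation}
r_\ell=\frac{y_\ell}{\sqrt3\,\bar y_b}\simeq\frac{m_\ell}{\sqrt3\,m_b},\qquad
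\kappa_\ell=\frac{y_\ell|\xi_\ell|}{G_\ell}.
\end{equation}
Two facts follow from Eq.~(\ref{amps}).

First, the coupling to the beams forces couplings to other channels:
\begin{equation}
T_{\ell\ell}=r_\ell T_d-y_\ell\xi_\ell\phi_\ell,\qquad|y_\ell\xi_\ell\phi_\ell|=\kappa_\ell|T_{\ell\chi}| .
\label{rel1}
\end{equation}

Second, the signal is accompanied by a $\tau\ell$ final state. The ratio $y_k/G_k$ does not decrease with $y_k$, and $y_3>y_\ell$. Therefore
\begin{equation}
|T_{\ell3}|^2+|\bar T_{\ell3}|^2=\frac{y_3^2|\xi_\ell|^2}{G_3^2}\,X\ge\kappa_\ell^2X .
\label{rel2}
\end{equation}

Now suppose that
\begin{equation}
|T_i|^2\le\Lambda\sum_{f\in F}|T_f|^2
\label{Lam}
\end{equation}
for some set $F$ of channels that contains neither $3\chi$, nor $n3$, nor their conjugates, where $n=1$ or $2$. By Eqs.~(\ref{opt}) and (\ref{rel2}),
\begin{equation}
(1+\kappa_n^2)X\le|T_i|-\frac{|T_i|^2}{\Lambda}\le\frac\Lambda4 .
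\end{equation}
This balance of a linear and a quadratic term is the usual critical-coupling argument, which is also used for absorption limits in optics \cite{Miller}. The same estimate holds for $X'$, so
\begin{equation}
\sigma_S\le\frac{2\pi}{s}\,\frac{\Lambda}{1+\kappa_n^2}.
\label{master}
\end{equation}
We apply this in three cases.

\emph{(i) Only the $\tau$-lepton number is broken.} Here $\kappa_1=\kappa_2=0$. The amplitudes $T_d,T_{11},T_{22}$ are all proportional to $\Phi$. With these three channels as $F$, Eq.~(\ref{Lam}) is an equality with $\Lambda=m_\ell^2/{\cal M}^2$, where
\begin{equation}
{\cal M}^2=3(m_b^2+m_s^2+m_d^2)+m_\mu^2+m_e^2 .
\end{equation}
Hence
\begin{equation}
\boxed{\ \sigma_S\le\frac{2\pi}{s}\,\frac{m_\ell^2}{{\cal M}^2}\simeq\frac{2\pi}{s}\,\frac{m_\ell^2}{3m_b^2}\ }
\label{L1}
\end{equation}
for all scalar masses and mixings, all $\tan\beta$ and $\epsilon_3$, and any chargino.

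\emph{(ii) Three generations.} The Cauchy--Schwarz inequality, applied to Eq.~(\ref{rel1}), gives
\begin{equation}
|T_{\ell\ell}|^2\le(r_\ell^2+\kappa_\ell^2)\left(|T_d|^2+|T_{\ell\chi}|^2\right).
\end{equation}
We take $F=\{d,\ell\chi,\ell\ell\}$ and $n=\ell$. Then $\Lambda=(r_\ell^2+\kappa_\ell^2)/(1+r_\ell^2+\kappa_\ell^2)$, and
\begin{equation}
\sigma_S\le\frac{2\pi}{s}\,\frac{r_\ell^2+\kappa_\ell^2}{(1+\kappa_\ell^2)(1+r_\ell^2+\kappa_\ell^2)} .
\label{general}
\end{equation}
Put $u=1+\kappa_\ell^2$ and $a=1-r_\ell^2$. The last fraction is $(u-a)/[u(u+1-a)]$, and
\begin{equation}
u(u+1-a)-(1+\sqrt a)^2(u-a)=(u-a-\sqrt a)^2\ge0 .
\end{equation}
So, for every aligned point of the three-generation model,
\begin{equation}
\boxed{\ \sigma_S\le\frac{2\pi}{s}\,\frac1{\big(1+\sqrt{1-r_\ell^2}\,\big)^2}\simeq\frac{\pi}{2s}\ }
\label{L2}
\end{equation}
This is a quarter of what independent trilinear couplings allow. Eq.~(\ref{general}) also shows that the limit (\ref{L1}) can be exceeded appreciably only if the beam flavor is itself violated.

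\emph{(iii) Three generations, electron beams, sneutrino exchange only.} Suppose that the sneutrinos do not mix with the Higgs bosons, and that the Higgs bosons are far from resonance and can be dropped from $\Delta$. Then $\phi_0=0$, and
\begin{equation}
T_{11}=y_1(\xi_2\phi_2+\xi_3\phi_3).
\end{equation}
Let $\rho_1=m_e/m_\mu$, $\rho_2=m_\mu/m_\tau$ and $Z=y_2\xi_2\phi_2$. From Eq.~(\ref{amps}),
\begin{equation}
Z=r_2T_d-T_{22},\qquad|Z|=\kappa_2|T_{2\chi}|,\qquad y_2\xi_3\phi_3=r_2T_d-\rho_2T_{33}.
\end{equation}
We split $Z=(1-p)Z+pZ$ with $p=\kappa_2^2/(1+\kappa_2^2)$, and obtain
\begin{equation}
T_{11}/\rho_1=(1-p)Z-p\,T_{22}+(1+p)r_2T_d-\rho_2T_{33}.
\end{equation}
Note that $(1-p)^2\kappa_2^2+p^2=p$ and $1+p\le2$. The Cauchy--Schwarz inequality therefore gives Eq.~(\ref{Lam}) for $F=\{2\chi,22,d,33\}$, with
\begin{equation}
\Lambda=\rho_1^2(p+\eta),\qquad\eta=4r_2^2+\rho_2^2\simeq0.006 .
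\end{equation}
We use Eq.~(\ref{master}) with $n=2$. Since $(p+\eta)(1-p)\le(1+\eta)^2/4$,
\begin{equation}
\boxed{\ \sigma_S(e^+e^-)\le\frac{\pi}{2s}\,\frac{m_e^2}{m_\mu^2}\,(1+\eta)^2\ }
\label{L3}
\end{equation}

All three limits also hold for the sum over both charginos. One only has to replace $G_k^2$ by the sum over the open ones.

\subsection{Parameter points that reach the limits}

Fix any $\sqrt s>m_{\tilde\chi}$ away from the $Z$ and light Higgs poles, and any $\tan\beta>1$. Take $b_k=m^2_{k0}=0$, and choose the soft trilinear terms so that the charged sleptons and down-type squarks have no left--right mixing. All mass matrices then conserve total lepton number, and the Higgs sector is that of the MSSM.

The sneutrino mass matrix is an arbitrary positive Hermitian matrix. We give it one eigenstate $S$ of mass $\sqrt s$, with $\phi_k=z_kS+\dots$ and $\sum|z_k|^2=1$. The charged doublet sleptons have the same mass matrix plus the positive term $-m_W^2\cos2\beta+{\rm diag}(m_k^2)$, so they are heavier than $S$.

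We take the other sneutrinos, the extra Higgs bosons, the singlet sleptons, the squarks and the gauginos to be heavy. The vacuum is then a local minimum of the potential. The light chargino is a higgsino, with $m_{\tilde\chi}=\mu'$, $|U|=1$ and $V=0$.

The state $S$ has no vertex with two Higgs or two gauge bosons. Its amplitude into a neutrino and a neutralino is of order $gm_Z/M$, where $M$ is the gaugino mass, and vanishes in the limit. The only decays left are those of Eq.~(\ref{amps}).

The light Higgs and Goldstone fields are connected to $S$ only by absorptive lepton and down-quark loops. These change the result by a relative amount of order $m_b^2/(16\pi v^2)$, with $v=246$ GeV, which we drop. Hence $\sigma_S=8\pi B(\ell\ell)B(\tau\tilde\chi)/s$.

\emph{Point A.} Take $\xi_1=\xi_2=0$ and $S=\tilde\nu_3$, so that $\Phi=\xi_3S$ and $T_{33}=0$. The widths into $\ell\ell$, into all light fermion pairs, and into $\tau\tilde\chi$ are in the ratio
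\[
m_\ell^2|\xi_3|^2:{\cal M}^2|\xi_3|^2:c^2m_\tau^2 .
\]
The last two are equal when
\begin{equation}
\left|\frac{\epsilon_3}{\mu}\right|=\frac{m_\tau}{\cal M}\left(1-\frac{m_{\tilde\chi}^2}{s}\right).
\label{A}
\end{equation}
Then $B(\tau\tilde\chi)=1/2$ and $B(\ell\ell)=m_\ell^2/2{\cal M}^2$. Eq.~(\ref{L1}) becomes an equality for both beams, independently of $\tan\beta$. The total width is $\Gamma/\sqrt s=c^2y_\tau^2/8\pi$.

Heavy gauginos are needed only for exact equality. Suppose instead that the chargino is a pure wino. Its neutral partner adds a channel with half the $\tau\tilde\chi$ width, and the same matching of widths gives $2/3$ of the limit.

\emph{Point B.} Take real parameters and, for some $\omega>0$,
\begin{equation}
\begin{gathered}
\xi_3=0,\qquad\xi_1^2+\xi_2^2=c^2,\qquad\xi_1^2=\omega\,\xi_2^2,\\
\xi_1z_1+\xi_2z_2=0,\qquad y_3^2z_3^2=y_1^2z_1^2+y_2^2z_2^2 .
\end{gathered}
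\label{B}
\end{equation}
Now $\Phi$ contains no $S$, so $S$ does not couple to quarks. Its branching ratios factorize as $P_jQ_k$, where $k$ labels $\ell_k^c$ and $j=e,\mu,\tau,\tilde\chi$ labels the other fermion. The factors are
\begin{equation}
P_j\propto(\xi_1^2,\ \xi_2^2,\ 0,\ c^2),\qquad Q_k\propto y_k^2z_k^2 ,
\end{equation}
each normalized to unit sum. Eq.~(\ref{B}) gives
\begin{equation}
P_{\tilde\chi}=Q_\tau=\frac12,\qquad P_\mu=\frac1{2(1+\omega)},\qquad Q_\mu=\frac1{2(1+\rho_1^2/\omega)},
\end{equation}
and $P_eQ_e=\rho_1^2P_\mu Q_\mu$. Therefore
\begin{equation}
\sigma_S(\mu^+\mu^-)=\frac{\pi}{2s}\,\frac1{(1+\omega)(1+\rho_1^2/\omega)},\qquad
\sigma_S(e^+e^-)=\rho_1^2\,\sigma_S(\mu^+\mu^-).
\label{sigB}
\end{equation}
At $\omega=\rho_1$ the denominator is $(1+\rho_1)^2<1.01$. This one point lies within $1\%$ of Eq.~(\ref{L2}) for muon beams, and within $2.2\%$ of Eq.~(\ref{L3}) for electron beams. The total width is $\Gamma/\sqrt s=c^2y_\tau^2z_3^2/4\pi$.

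\subsection{The $t$-channel exchange}

In Eq.~(\ref{Lag}) the $\ell^-\to\tau^-$ vertex contains $y_\ell\xi_3^*\phi_\ell^*$ for one chirality and $y_3\xi_\ell\phi_3$ for the other. The $\ell^+\to\tilde\chi^+$ vertex contains $y_\ell U\phi_\ell$ or $gV^*\phi_\ell$. The spin sums at the two vertices are $-t$ and $m_{\tilde\chi}^2-t$, and different chiralities do not interfere.

Let $m_0$ be the smallest mass of a neutral scalar with a sneutrino component. Each propagator connects two fields of unit norm, so it is at most $1/(m_0^2-t)$ in modulus. Moreover
\begin{equation}
\frac{-t\,(m_{\tilde\chi}^2-t)}{(m_0^2-t)^2}\le K\equiv\max\left(1,\frac{m_{\tilde\chi}^2}{m_0^2}\right).
\end{equation}
We average over the beam spins, add the two final charges, and integrate over a range of $t$ shorter than $s$. The result is
\begin{equation}
\sigma_t\le\frac{K}{32\pi s}\left(y_\ell^2|\xi_3|^2+y_\tau^2|\xi_\ell|^2\right)\left(g^2|V|^2+y_\ell^2|U|^2\right).
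\label{tch}
\end{equation}
By the triangle inequality, the complete cross section $\sigma$ satisfies
\begin{equation}
\left|\sqrt\sigma-\sqrt{\sigma_S}\right|\le\sqrt{\sigma_t}.
\end{equation}

The $y_\tau$ term in Eq.~(\ref{tch}) needs the lepton-number-violating propagator $\langle\phi_3\phi_\ell\rangle$. It is absent in case (iii), and in case (i) it vanishes because $\xi_\ell=0$. In each of the three cases, $\sqrt{\sigma_t}$ divided by the square root of the limit is thus at most of order $\sqrt K\,g\,y|\xi|/4\pi$, where $y$ is a Yukawa coupling. In case (i), for example, this ratio is at most about $0.045\sqrt K\,y_b|\xi_3|$.

At point A the exchanged $\tilde\nu_\ell$ is heavy and decouples. At point B both $\xi_3$ and $\langle\phi_3\phi_\ell\rangle$ vanish. So $\sigma_t=0$ at both points, and the values found above are the complete lowest-order cross sections.

\subsection{Radiative neutrino masses}

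At points A and B no mass matrix violates total lepton number. A one-loop Majorana mass therefore needs a lepton-number-violating Yukawa coupling at each of its two vertices. These are the fermion--sfermion loops, which are proportional to the left--right sfermion mixing \cite{HS,DL}. We have set that mixing to zero. A one-loop misalignment enters the neutrino mass quadratically, and so is of two-loop order. The neutrinos are thus massless through one loop.

Higher orders are controlled by a symmetry. Let the gauginos, squarks and singlet sleptons have masses of order $M$, with soft trilinear terms no larger. Below $M$ only the Standard Model fermions, the higgsinos and scalar doublets remain. Assign charge $+1$ to the fermions of $\hat H_d$ and $\hat L_k$, charge $-1$ to those of $\hat H_u$ and $\hat R_k$, and zero to all other fields.

Every gauge-invariant renormalizable term conserves this charge. So does the vacuum, because the scalars carry none. Four neutral fermions have charge $+1$ and one has charge $-1$, so three stay massless to all orders of the renormalizable theory. Neutrino masses arise only from operators of dimension five or more, and are at most of order $v^2/M$ up to logarithms. The mixed production conserves the charge and is not suppressed by $1/M$.

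\section{Numerical Results and Discussions}

All numbers below are direct evaluations of the closed formulas. We take $\sqrt s=1$ TeV, as in Ref.~\cite{CFS}. The running masses at that scale \cite{XZZ} are $m_e=0.496$ MeV, $m_\mu=104.7$ MeV, $m_\tau=1.78$ GeV and $m_b=2.43$ GeV. Table~\ref{tab} compares the limits with the values reached. None of its entries depends on $m_{\tilde\chi}$ or $\tan\beta$.

\begin{table}[h]
\caption{Upper limits on $\sigma_S$ and the peak cross sections reached, in pb, at $\sqrt s=1$ TeV. Point B is taken at $\omega=m_e/m_\mu$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{llcc}
Model&Beams&Limit&Reached\\ \hline
Only $\tau$ number broken&$e^+e^-$&$3.4\times10^{-5}$&$3.4\times10^{-5}$ (A)\\
Only $\tau$ number broken&$\mu^+\mu^-$&$1.5$&$1.5$ (A)\\
Three generations, sneutrino exchange&$e^+e^-$&$1.39\times10^{-2}$&$1.36\times10^{-2}$ (B)\\
Three generations&$\mu^+\mu^-$&$612$&$606$ (B)
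\end{tabular}
\end{ruledtabular}
\end{table}

For $m_{\tilde\chi}=500$ GeV, Eq.~(\ref{A}) gives $|\epsilon_3/\mu|=0.32$, or $|\epsilon_3|\simeq150$ GeV. This is comparable to the values of Ref.~\cite{CFS}, but no MeV neutrino is needed.

For comparison, consider the diagrams of Ref.~\cite{ADV} at fixed gaugino masses. Their cross section and the neutrino mass are both quadratic in a small misalignment. Rescaling 1.3 fb from 18 MeV to the present limit of 0.45 eV \cite{KATRIN} gives the rough estimate $3\times10^{-11}$ pb. The smallest entry of the table is six orders of magnitude larger.

The resonances are narrow, so the beam energy spread matters. Take a Gaussian distribution of $\sqrt s$ with relative rms width $\delta$, centered on the peak. Folding it with the Breit--Wigner shape multiplies the peak value by
\begin{equation}
\sqrt\pi\,\zeta\,e^{\zeta^2}{\rm erfc}\,\zeta,\qquad\zeta=\frac{\Gamma}{2\sqrt2\,\delta\sqrt s}.
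\end{equation}
Let $\delta=10^{-3}$, $\tan\beta=30$ and $m_{\tilde\chi}=500$ GeV, and neglect initial-state radiation.

At point A, $\Gamma=2.1$ GeV and the factor is $0.67$. This leaves $2.3\times10^{-5}$ pb for electrons and $1.0$ pb for muons. Point B is much narrower, and $\omega=1$ is a better choice for such a beam. The peak is then half the tabulated one, $\Gamma=7$ MeV, and the factor is $4.6\times10^{-3}$. This leaves $3\times10^{-5}$ pb and $1.4$ pb. The large three-generation peaks can thus be resolved only with a far smaller spread.

The scope of these results is as follows. The limits hold at lowest order in the couplings, with the widths resummed as in Eq.~(\ref{prop}). Points A and B show that they cannot be lowered within the aligned model, beyond the percent-level gaps stated. These points use the freedom of the weak-scale parameters: alignment is imposed, and keeping the doublets and higgsinos light at large $M$ is a tuning. We have not fitted the oscillation data, nor imposed LHC or flavor constraints. Such constraints can shrink the region in which the limits are reached, but cannot weaken the limits. For electron beams with three generations and a Higgs admixture in the resonance we have proved only Eqs.~(\ref{general}) and (\ref{L2}), and we do not claim that they are reached there.

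In summary, the mixed production $\ell^+\ell^-\to\tau^\mp\tilde\chi^\pm$ in the BRpV model is not controlled by the neutrino mass. With aligned, massless neutrinos its largest resonant value is set by the charged fermion masses. When only the $\tau$-lepton number is broken, this value is $(2\pi/s)\,m_\ell^2/3m_b^2$. With three generations it rises to $\pi/2s$ at a muon collider, and to $(\pi/2s)(m_e/m_\mu)^2$ for sneutrino exchange at an electron collider. In the aligned model, a peak well above the first value would show that the beam flavor is violated. A peak well above $\pi/2s$ would exclude the model.

\end{document}
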